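\documentclass[leqno,10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\HHH}{\mathcal{H}}
\newcommand{\XXX}{\mathcal{X}}
\newcommand{\YYY}{\mathcal{Y}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\PPr}{\mathbb{P}}
\newcommand{\WG}{W/\!/G}
\newcommand{\Gra}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Hilb}{\mathrm{Hilb}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\newtheorem*{maintheorem}{Theorem}
\newtheorem*{reduction}{Reduction Principle}
\newtheorem*{bound}{Multiplicity Bound}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Universal families for quotients by classical groups]{Universal families and desingularizations of quotients by classical groups}
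\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a sum of copies of the defining representation of a classical group $G$ and of its dual. For $G=SL_n$, $O_1$, $O_2$, $Sp_4$, $GL_1$ and $GL_2$, and with enough copies, Terpereau proved that the invariant Hilbert scheme attached to the regular representation is smooth, and that it arises from $\WG$ by one or two blow-ups. We give a short proof of all the cases of this theorem. We write down the universal family, deduce its flatness from an elementary bound on multiplicities, and check its universal property directly.
\end{abstract}

\maketitle

\section*{Introduction and statement of the main results}

We work over an algebraically closed field $k$ of characteristic zero. Consider a reductive group $G$, a finite-dimensional $G$-module $W$, and the quotient morphism $\nu:\ W \rightarrow \WG$. For $M$ in the set $\Irr(G)$ of simple $G$-modules, let $h_W(M)$ be the multiplicity of $M$ in the coordinate ring of a general fiber of $\nu$. The $G$-stable closed subschemes of $W$ with these multiplicities are the points of the \textit{invariant Hilbert scheme} $\HHH:=\Hilb^G_{h_W}(W)$ of Alexeev and Brion (\cite{AB,Br}). Each of them lies in a single fiber of $\nu$, which gives the \textit{Hilbert-Chow morphism} $\gamma:\ \HHH \rightarrow \WG$.

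\begin{question}
For which pairs $(G,W)$ does $\gamma$ resolve the singularities of $\WG$?
\end{question}

For finite subgroups of $SL_2$ and $SL_3$ the answer is positive, by \cite{IN} and \cite{BKR}. Terpereau (\cite{Te1,Te2}) studied the following cases, in which $V$, $V'$, $V_1$, $V_2$ are non-zero vector spaces of dimensions $n$, $n'$, $n_1$, $n_2$, and the superscript $\leq n$ is a bound on the rank.
\begin{itemize}
\item \textit{Case 1.} $G=SL(V)$ and $W=\Hom(V',V)$. For $n' \geq n$, the quotient $\WG \subset \Lambda^n(V'^*)$ is the cone over the Grassmannian $\Gra(n,V'^*)$.
\item \textit{Case 2.} $G=O(V)$, $W=\Hom(V',V)$, and $\WG=S^2(V'^*)^{\leq n}$.
\item \textit{Case 3.} $G=Sp(V)$, $W=\Hom(V',V)$, and $\WG=\Lambda^2(V'^*)^{\leq n}$.
\item \textit{Case 4.} $G=GL(V)$, $W=\Hom(V_1,V) \oplus \Hom(V,V_2)$, and $\WG=(V_1^* \otimes V_2)^{\leq n}$.
\end{itemize}
In Cases 1--3, $\nu(w)$ is the pull-back by $w$ of the form that defines $G$. In Case 4, $\nu(u_1,u_2)=u_2 \circ u_1$.

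Let $\YYY_0$ be the blow-up of $\WG$ at $0$. For $G=O_2$, $Sp_4$, $GL_2$, let $D \subset \WG$ be the reduced subvariety $S^2(V'^*)^{\leq 1}$, $\Lambda^2(V'^*)^{\leq 2}$, $(V_1^* \otimes V_2)^{\leq 1}$ respectively, and let $\YYY_1$ be the blow-up of $\YYY_0$ along the strict transform of $D$. Our purpose is to give a short proof of the main theorem of \cite{Te2}:

\begin{maintheorem}[Terpereau]
In each situation listed below, $\HHH$ is a smooth variety, and the stated isomorphism turns $\gamma$ into the blow-down morphism to $\WG$.
\begin{itemize}
\item \emph{Case 1.} $\HHH \cong \YYY_0$ for $n'>n>1$.
\item \emph{Case 2.} $\HHH \cong \YYY_0$ for $n'>n=1$ and for $n'=n=2$; $\HHH \cong \YYY_1$ for $n'>n=2$.
\item \emph{Case 3.} $\HHH \cong \YYY_0$ for $n'=n=4$; $\HHH \cong \YYY_1$ for $n'>n=4$.
\item \emph{Case 4.} $\HHH \cong \YYY_0$ for $\max(n_1,n_2)>n=1$ and for $n_1=n_2=n=2$; $\HHH \cong \YYY_1$ for $\min(n_1,n_2) \geq n=2$ with $\max(n_1,n_2)>2$.
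\end{itemize}
\end{maintheorem}

From now on $G$ is one of the groups of the Theorem, and $n' \geq n$, resp.\ $n_1,n_2 \geq n$. Let $(e_i)$ be a basis of $V$, with dual basis $(\varepsilon_i)$. We describe a point of $W$ by its components $x_i:=\varepsilon_i \circ w \in V'^*$, and in Case 4 by $x_i:=\varepsilon_i \circ u_1 \in V_1^*$ and $y_i:=u_2(e_i) \in V_2$. We put $\Gamma:=\Gra(n,V'^*)$, resp.\ $\Gamma:=\Gra(n,V_1^*) \times \Gra(n,V_2)$. A point $E$, resp.\ $E=(E_1,E_2)$, of $\Gamma$ defines the submodule $W_E \subset W$ on which all $x_i \in E$, resp.\ all $x_i \in E_1$ and $y_i \in E_2$. Its image $Q_E:=\nu(W_E)$ is a vector space. For a suitable basis $(e_i)$, which we fix, we have:
$$\begin{array}{|c|c|c|c|}
\hline
G & \nu(w) & Q_E & \dim(Q_E)\\
\hline
SL_n\ (n>1) & x_1 \wedge \cdots \wedge x_n & \Lambda^n(E) & 1\\
O_1 & x_1^2 & S^2(E) & 1\\
GL_1 & x_1 \otimes y_1 & E_1 \otimes E_2 & 1\\
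\hline
O_2 & x_1x_2 & S^2(E) & 3\\
Sp_4 & x_1 \wedge x_3+x_2 \wedge x_4 & \Lambda^2(E) & 6\\
GL_2 & x_1 \otimes y_1+x_2 \otimes y_2 & E_1 \otimes E_2 & 4\\
\hline
\end{array}$$
We speak of the \textit{square case} when $n'=n$, resp.\ $n_1=n_2=n$. Then $\Gamma$ is a point and the quotient is a vector space $Q$. In general,
$$R:=\{(q,E) \in \WG \times \Gamma \mid q \in Q_E\}$$
is a vector bundle over $\Gamma$ with fiber $Q$. As in \cite{Te2}, the first step is to pass to the square case:

\begin{reduction}
Let $\gamma':\ \HHH' \rightarrow Q$ be the Hilbert-Chow morphism of the square case. Then $\gamma$ lifts to a morphism $\HHH \rightarrow R$ which, over the open subsets $\Omega$ of a covering of $\Gamma$ trivializing the vector bundle $R$, identifies with $\gamma' \times \mathrm{id}:\ \HHH' \times \Omega \rightarrow Q \times \Omega$.
\end{reduction}

This settles the first three rows of the table. For the last three, consider the square case, and fix volume forms on $V'^*$, resp.\ on $V_1^*$ and $V_2$, so that exterior products of top degree are scalars. We attach to $p \in Q$ a quadratic form $f_p \in k[W]$, depending linearly on $p$, by
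\begin{equation} \label{deff}
\begin{aligned}
f_{\alpha\beta}&:=(\alpha \wedge x_1)(\beta \wedge x_1) && \text{for } O_2,\\
f_{\alpha \wedge \beta}&:=\alpha \wedge \beta \wedge x_1 \wedge x_2 && \text{for } Sp_4,\\
f_{\alpha \otimes \beta}&:=(\alpha \wedge x_1)(\beta \wedge y_2) && \text{for } GL_2.
\end{aligned}
\end{equation}
If we substitute $\nu(w)$ for $p$, every term contains an exterior product with a repeated factor. Hence
\begin{equation} \label{identity}
f_{\nu(w)}(w)=0 \quad \text{in } k[W].
\end{equation}
The proof rests on this identity and on the following

\begin{bound}
In the square case for $O_2$, $Sp_4$ or $GL_2$, let $p,q \in Q$ with $p \neq 0$. If $f_p$ vanishes on a $G$-stable closed subscheme $Z \subset \nu^{-1}(q)$, then every $M \in \Irr(G)$ has multiplicity at most $\dim(M)$ in $k[Z]$.
\end{bound}

A point of $\YYY_0$ is here a line $L \subset Q$ with a vector $q \in L$. We associate with it the largest $G$-stable closed subscheme of $\nu^{-1}(q)$ on which the $f_p$, $p \in L$, vanish. The Multiplicity Bound makes this family flat, and (\ref{identity}) makes it universal.

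Let us compare with the earlier proof. The groups $SL_n$ and $GL_2$ are treated in \cite{Te2}, and $GL_1$, $O_2$, $Sp_4$ in the thesis \cite{Te1}. In the square case, for one group at a time, Terpereau determines the points of $\HHH$ fixed by a Borel subgroup of a group of symmetries, and obtains smoothness by computing the tangent space there. For $GL_2$ this uses the description of the null cone by Kraft and Schwarz (\cite{KS}) and explicit syzygies, after which Zariski's Main Theorem identifies $\HHH$. We need none of these steps, nor the properness of $\gamma$, and we handle $O_2$, $Sp_4$ and $GL_2$ together. From invariant theory and representation theory we use only classical facts: the First Fundamental Theorem, highest weights and Weyl's dimension formula, and the equations of the Veronese, Pl\"ucker and Segre embeddings.

Several ingredients come from earlier work, although we prove them again. The Reduction Principle is due to Terpereau, and relies on morphisms to Grassmannians used by Becker (\cite[\S 4]{Be}) following ideas of Brion. The count behind the Multiplicity Bound appears in \cite[\S 3.5.1]{Te2} for the Borel-fixed ideal in the case of $GL_2$, as an equality derived from \cite{KS}. Our observation is that the easy inequality holds for every $(p,q)$, and that it suffices once combined with (\ref{identity}). The comparison of nested families is standard for flat quotient morphisms (see \cite[Proposition 3.15]{Br}).

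Section \ref{general} collects three lemmas and proves the Reduction Principle. The Theorem is proved in Section \ref{small} for $SL_n$, $O_1$, $GL_1$, and in Section \ref{large} for $O_2$, $Sp_4$, $GL_2$.

\section{Generalities on families and covariants} \label{general}

\subsection{}
Schemes are separated and of finite type over $k$. If $\ZZZ \subset S \times W$ is a $G$-stable closed subscheme, with projection $\pi:\ \ZZZ \rightarrow S$, then
$$\pi_*\OOO_{\ZZZ}=\bigoplus_{M \in \Irr(G)} \FFF_{(M)} \otimes M, \qquad \FFF_{(M)}:=\Hom^G(M,\pi_*\OOO_{\ZZZ}),$$
and this decomposition commutes with any base change. We reserve the name \textit{flat family} for those $\ZZZ$ such that each $\FFF_{(M)}$ is locally free of rank $h_W(M)$. By definition, $\HHH$ represents the functor of flat families (\cite[Theorem 2.11]{Br}).

For a flat family, $(\pi_*\OOO_{\ZZZ})^G$ is a line bundle whose section $1$ vanishes nowhere, so it equals $\OOO_S$. There is thus a unique morphism $q:\ S \rightarrow \WG$ such that the equation $\nu(w)=q$ holds on $\ZZZ$. For the universal family, this morphism is $\gamma$.

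\begin{lemma} \label{nested}
If $\ZZZ \subset \ZZZ'$ are two flat families over $S$, then $\ZZZ=\ZZZ'$.
\end{lemma}

\begin{proof}
Each restriction map $\FFF'_{(M)} \rightarrow \FFF_{(M)}$ is a surjection between locally free sheaves of the same finite rank, hence an isomorphism.
\end{proof}

Let $U \subset \WG$ be the dense open subset of tensors of rank $n$ (of non-zero tensors in Case 1). Each $q \in U$ lies in $Q_E$ for exactly one $E \in \Gamma$, which we denote $E(q)$.

\begin{lemma} \label{regular}
We have $h_W(M)=\dim(M)$ for every $M \in \Irr(G)$.
\end{lemma}

\begin{proof}
If $\nu(w)=q \in U$, the $x_i$ form a basis of $E(q)$, resp.\ of its first component. So, given $w,w' \in \nu^{-1}(q)$, there is a unique $g \in GL(V)$ such that $g.w$ and $w'$ have the same $x_i$. In Cases 1--3, $g$ preserves the form defining $G$, since $w$ is surjective and $\nu(w)=\nu(w')$. In Case 4, $u_2$ is determined by $q$ and the surjection $u_1$, so that $g.w=w'$. Thus $\nu^{-1}(q)$ is a free $G$-orbit. For general $q$ it is reduced by generic smoothness, and its coordinate ring is $k[G] \cong \bigoplus_M M^{\oplus \dim(M)}$.
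\end{proof}

\subsection{}
We recall the First Fundamental Theorem (\cite[\S 9.1.4, \S 11.1.2, \S 11.2.1]{Pr}). The polynomial invariants of finitely many vectors and covectors under $GL(V)$ are generated by the pairings of a covector with a vector. For $O(V)$ and $Sp(V)$ one adds the pairings of two vectors, or of two covectors, by the invariant form. For $SL(V)$ one adds instead the determinants of $n$ vectors, or of $n$ covectors.

Let $T:=V^{* \otimes r} \otimes V^{\otimes s}$, where $s=0$ in Cases 2 and 3, and $T=V^*$ in Case 1. A tensor $t \in T$ is \textit{traceless} if it is killed by every contraction of two factors by one of the pairings above. We write $t[w]$ for the tensor obtained from $t$ by replacing each $\varepsilon_i$ with $x_i$ and each $e_i$ with $y_i$, and we denote
$$B(t) \subset k[W]$$
the linear span of the coordinates of $w \mapsto t[w]$. The next lemma is a relative form of a classical fact that goes back to Weyl's theory of traceless tensors (\cite{Wl}; see \cite{ErH} for much finer results on modules of covariants).

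\begin{lemma} \label{covariants}
Let $t \in T$ be a traceless tensor that generates a simple $G$-module $M$. Let $\ZZZ \subset S \times W$ be a $G$-stable closed subscheme on which $\nu(w)=q$, for some morphism $q:\ S \rightarrow \WG$. Then evaluation at $t$ identifies $\FFF_{(M)}$ with the image of the restriction map
$$\OOO_S \otimes B(t) \rightarrow \pi_*\OOO_{\ZZZ}.$$
\end{lemma}

\begin{proof}
Evaluation at $t$ is injective because $t$ generates $M$. The functor $\Hom^G(M,\,\cdot\,)$ is exact, and the elements of $k[W]^G$ restrict on $\ZZZ$ to functions coming from $S$. So it is enough to show that
$$\{\varphi(t) \mid \varphi \in \Hom^G(M,k[W])\}=k[W]^G \cdot B(t).$$
Each coordinate of $t'[w]$, as $t'$ varies in $T$, gives a $G$-linear map $T \rightarrow k[W]$, whence the inclusion $\supset$. Conversely, any $\varphi$ extends to a $G$-linear map on $T$ by complete reducibility. The function
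$$(w,\xi_1,\ldots,\xi_r,v_1,\ldots,v_s) \mapsto \varphi(\xi_1 \otimes \cdots \otimes \xi_r \otimes v_1 \otimes \cdots \otimes v_s)(w)$$
is then invariant, and multilinear in the $\xi_i$ and $v_j$. By the First Fundamental Theorem, it is a $k[W]^G$-linear combination of multilinear products whose factors are coordinates of the $\xi_i[w]$ and $v_j[w]$, or pairings of two of the variables $\xi_i$, $v_j$. (No determinant of covectors occurs in Case 1, as $r=1<n$.) Viewed as a linear map on $T$, such a product kills $t$ if it contains a pairing, and sends $t$ into $B(t)$ otherwise.
\end{proof}

\begin{proof}[Proof of the Reduction Principle]
Let $\ZZZ$ be a flat family over $S$. Any $E \in \Gamma(S)$ defines a vector subbundle $W_E \subset S \times W$, and we claim that $\ZZZ \subset W_E$ for exactly one $E$.

In Cases 1--3, take $t=\varepsilon_1$, so that $M=V^*$ and $B(t)=\{x_1(v) \mid v \in V'\} \cong V'$. By Lemmas \ref{regular} and \ref{covariants}, the local sections $v$ of $\OOO_S \otimes V'$ such that $x_1(v)$ vanishes on $\ZZZ$ form a subbundle $K$ of corank $n$. For such $v$, all the $x_i(v)$ vanish on $\ZZZ$, because $\ZZZ$ is $G$-stable and $V^*$ is simple. Now $W_E$ is defined by the equations $x_i(v)=0$ with $v \in E^{\perp}$. Hence $\ZZZ \subset W_E$ if and only if $E^{\perp} \subset K$, which means $E^{\perp}=K$ as these subbundles have the same rank. In Case 4, the same argument with $t=\varepsilon_1$ determines $E_1$, and with $t=e_1$ it determines $E_2$.

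The claim gives a morphism $\rho:\ \HHH \rightarrow \Gamma$ such that the lifts to $\HHH$ of a given $E \in \Gamma(S)$ are the flat families contained in $W_E$. Let $W'$ be the $G$-module of the square case. A trivialization of the tautological bundles over an open subset $\Omega \subset \Gamma$ identifies the $W_E$ with $W'$ and the $Q_E$ with $Q$, compatibly with the quotient morphisms. Since $h_W=h_{W'}$ by Lemma \ref{regular}, the schemes $\rho^{-1}(\Omega)$ and $\HHH' \times \Omega$ have the same functor of points, and $\gamma \times \rho$ becomes $\gamma' \times \mathrm{id}:\ \HHH' \times \Omega \rightarrow Q \times \Omega \cong R_{|\Omega}$.
\end{proof}

\section{Case of $SL_n$, $O_1$ and $GL_1$} \label{small}

For all our groups, $\WG$ is the affine cone over a projective variety $\PPr(\WG)$. Its blow-up at the vertex is therefore the total space of the tautological line bundle:
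\begin{equation} \label{Y0}
\YYY_0=\{(q,L) \in \WG \times \PPr(\WG) \mid q \in L\}.
\end{equation}

\begin{theorem} \label{thmsmall}
For $G=SL_n$, $O_1$ or $GL_1$, the scheme $\HHH$ is a smooth variety, isomorphic to $\YYY_0$ over $\WG$.
\end{theorem}

\begin{proof}
Here $Q$ is an affine line. The $k[Q]$-modules $\Hom^G(M,k[W'])$ are finitely generated, as are all modules of covariants, and torsion-free. So they are free, and the graph of $W' \rightarrow Q$ is a flat family over $Q$. Any flat family $\ZZZ \subset S \times W'$ lies in the pull-back of this graph by a unique $q:\ S \rightarrow Q$, and equals it by Lemma \ref{nested}. Hence $\gamma'$ is an isomorphism.

By the Reduction Principle, $\HHH$ is isomorphic over $\WG$ to the line bundle $R$, which is a smooth variety. The map $E \mapsto Q_E$ is the Pl\"ucker, Veronese or Segre embedding of $\Gamma$, with image $\PPr(\WG)$. By (\ref{Y0}), it identifies $R$ with $\YYY_0$.
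\end{proof}

\section{Case of $O_2$, $Sp_4$ and $GL_2$} \label{large}

\subsection{}
The remaining assertions of the Theorem are contained in the following statement.

\begin{theorem} \label{thmlarge}
For $G=O_2$, $Sp_4$ or $GL_2$, the scheme $\HHH$ is a smooth variety, isomorphic to $\YYY_1$ over $\WG$. In the square case it is isomorphic to $\YYY_0$ over $\WG$.
\end{theorem}

In Sections \ref{secbound} and \ref{secsquare} we are in the square case, so $\WG=Q$. We put
$$t_0:=\varepsilon_1 \otimes \varepsilon_1 \ \text{ for } O_2, \qquad t_0:=\varepsilon_1 \wedge \varepsilon_2 \ \text{ for } Sp_4, \qquad t_0:=\varepsilon_1 \otimes e_2 \ \text{ for } GL_2.$$
The coordinates of $x_1 \otimes x_1$, $x_1 \wedge x_2$ and $x_1 \otimes y_2$ span spaces of dimensions $3$, $6$ and $4$. So (\ref{deff}) defines an isomorphism
\begin{equation} \label{QB}
Q \cong B(t_0), \qquad p \mapsto f_p.
\end{equation}

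\subsection{Simple modules and their multiplicities} \label{secbound}
Every simple $G$-module is isomorphic to the module $M$ generated by one of the tensors $t$ below. Here $a,b \geq 0$, juxtaposition is the tensor product, and $c:=(a+1)(b+1)(a+b+2)$.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|}
\hline
 & G & t & \dim(M) & \dim(B(t))\\
\hline
\text{i} & O_2 & \varepsilon_1^a\ \ (a \geq 1) & 2 & a+1\\
\text{ii} & Sp_4 & \varepsilon_1^a(\varepsilon_1 \wedge \varepsilon_2)^b & \frac{c}{6}(a+2b+3) & \frac{c}{12}(b+2)(a+b+3)\\
\text{iii} & GL_2 & \varepsilon_1^a\, e_2^b & a+b+1 & (a+1)(b+1)\\
\hline
\text{iv} & O_2 & 1,\ \ \varepsilon_1 \wedge \varepsilon_2 & 1 & 1\\
\text{v} & GL_2 & \varepsilon_1^a(\varepsilon_1 \wedge \varepsilon_2)^b,\ \ e_2^a(e_1 \wedge e_2)^b & a+1 & a+1\\
\hline
\end{array}$$

Indeed, row i gives the $O_2$-modules induced from the non-trivial characters of $SO_2$, and row iv the two characters of $O_2$. For $Sp_4$ and $GL_2$, the listed tensors are highest weight vectors, all dominant weights occur, and $\dim(M)$ is given by Weyl's formula (\cite[\S 24]{FH}). All these tensors are traceless: $\varepsilon_1$ is isotropic and the form is symmetric for $O_2$, the plane $\langle \varepsilon_1,\varepsilon_2 \rangle$ is isotropic for $Sp_4$, and $\varepsilon_1(e_2)=0$ for $GL_2$.

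As for the last column, $B(t)$ consists in row i of the binary forms of degree $a$ in $x_1$, and in row iii of the forms of bidegree $(a,b)$ in $(x_1,y_2)$. In row iv it is a line. In row v it consists of the binary forms of degree $a$, multiplied by the $b$-th power of a determinant. In row ii it is dual to the span of the tensors $x_1^a(x_1 \wedge x_2)^b$ with $x_1,x_2 \in V'^* \cong k^4$. This span is the simple $GL_4$-module of highest weight $(a+b,b,0,0)$, and Weyl's formula gives its dimension.

\begin{proof}[Proof of the Multiplicity Bound]
Take $t$ and $M$ from the table. By Lemma \ref{covariants}, the multiplicity $m$ of $M$ in $k[Z]$ is the rank of the restriction map $B(t) \rightarrow k[Z]$. We have $\dim(B(t))=\dim(M)$, and so there is nothing to prove, except in row i with $a \geq 2$, in row ii with $b \geq 1$, and in row iii with $a,b \geq 1$.

In these three cases $t=t_0\,t'$ up to the order of the factors, with $t'$ again in the table. By (\ref{QB}), $f_p \cdot B(t')$ is a subspace of $B(t)$. It vanishes on $Z$, and it has the same dimension as $B(t')$, because $f_p \neq 0$ and $k[W]$ is a domain. Hence $m \leq \dim(B(t))-\dim(B(t'))$. This difference is, respectively,
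\begin{align*}
(a+1)-(a-1)&=2,\\
\tfrac{c}{12}(b+2)(a+b+3)-\tfrac{c}{12}\,b\,(a+b+1)&=\tfrac{c}{6}(a+2b+3),\\
(a+1)(b+1)-ab&=a+b+1,
\end{align*}
which equals $\dim(M)$ each time.
\end{proof}

\subsection{The square case} \label{secsquare}
By (\ref{Y0}), a morphism $S \rightarrow \YYY_0$ amounts to a line subbundle $L \subset \OOO_S \otimes Q$ together with a section $q$ of $L$. Using the tautological pair $(q,L)$ on $\YYY_0$, we define a $G$-stable closed subscheme $\XXX \subset \YYY_0 \times W$ by the equations
\begin{equation} \label{family}
\nu(w)=q, \qquad f_p(g.w)=0 \quad (g \in G,\ p \text{ a local section of } L).
\end{equation}

\begin{proposition} \label{universal}
$\XXX$ is a flat family, and every flat family over a scheme $S$ is the pull-back of $\XXX$ by a unique morphism $S \rightarrow \YYY_0$. Thus $\HHH \cong \YYY_0$, and $\gamma(q,L)=q$.
\end{proposition}

\begin{proof}
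The sheaves $\FFF_{(M)}$ of $\XXX$ are coherent by Lemma \ref{covariants}. By the Multiplicity Bound, their fibers at closed points have dimension at most $\dim(M)$. At a point with $q \neq 0$ we have $L=kq$. Since $f_{\nu(w)}(g.w)=f_{\nu(g.w)}(g.w)=0$ by (\ref{identity}), the first equation of (\ref{family}) then implies the others, and the fiber of $\XXX$ is the whole scheme $\nu^{-1}(q)$. By Lemma \ref{regular}, the bound $\dim(M)$ is thus attained at general points of $\YYY_0$. By upper semicontinuity, it is attained everywhere. A coherent sheaf of constant fiber dimension on a variety is locally free (\cite[Exercise II.5.8]{Ha}), so $\XXX$ is a flat family.

Now let $\ZZZ$ be a flat family over $S$, and let $q$ be the unique section of $\OOO_S \otimes Q$ such that $\nu(w)=q$ on $\ZZZ$. Consider
$$L:=\{p \in \OOO_S \otimes Q \mid f_p \text{ vanishes on } \ZZZ\}.$$
The table shows that $t_0$ generates a simple module $M_0$ of dimension $2$, $5$ or $3$, that is, of dimension $\dim(Q)-1$. By Lemma \ref{covariants} and (\ref{QB}), $L$ is the kernel of a surjection from $\OOO_S \otimes Q$ onto the sheaf $\FFF_{(M_0)}$ of $\ZZZ$, which is locally free of rank $\dim(Q)-1$. Hence $L$ is a line subbundle. On $\ZZZ$ we have $f_q(w)=f_{\nu(w)}(w)=0$, so $q$ is a section of $L$.

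We have obtained a morphism $(q,L):\ S \rightarrow \YYY_0$. Being $G$-stable, $\ZZZ$ satisfies all the equations (\ref{family}). It is therefore contained in the pull-back of $\XXX$, and equal to it by Lemma \ref{nested}. Finally, if $\ZZZ$ is also the pull-back of $\XXX$ by $(q',L')$, then (\ref{family}) gives $q'=q$ and $L' \subset L$, whence $L'=L$.
\end{proof}

\subsection{The general case}
We return to arbitrary $n' \geq n$, resp.\ $n_1,n_2 \geq n$. The blow-up of the vector bundle $R$ along its zero section is
$$\widetilde{R}:=\{(q,L,E) \in \YYY_0 \times \Gamma \mid L \subset Q_E\}=\YYY_0 \times_{\PPr(\WG)} \PPr(R),$$
where $\PPr(R) \subset \PPr(\WG) \times \Gamma$ is the bundle of lines in $R$. As a line bundle over $\PPr(R)$, it is a smooth variety. The next lemma belongs to the classical theory of complete collineations and quadrics (see \cite{Va}). We follow the argument given for $GL_2$ in \cite[\S 3.6]{Te2}.

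\begin{lemma} \label{blowup}
The projection $\widetilde{R} \rightarrow \YYY_0$ is the blow-up $\YYY_1 \rightarrow \YYY_0$.
\end{lemma}

\begin{proof}
The strict transform of the cone $D$ is the preimage of $\PPr(D)$ under the line bundle $\YYY_0 \rightarrow \PPr(\WG)$. Blowing up commutes with flat base change, so we need only show that $\PPr(R) \rightarrow \PPr(\WG)$ is the blow-up along $\PPr(D)$.

For $O_2$ and $GL_2$, let $\sigma(q):=\Lambda^2(q)$ be the tensor of $2 \times 2$ minors of $q$. For $Sp_4$, let $\sigma(q):=q \wedge q \in \Lambda^4(V'^*)$. The variety $\PPr(D)$ is a quadratic Veronese variety, a Segre variety or a Grassmannian of planes, and the coordinates of $\sigma$ generate its ideal (\cite[Chapter 6]{We}). The blow-up is therefore the closure of the graph of the map $[q] \mapsto [\sigma(q)]$, defined for $q \in U$ (\cite[Proposition IV-22]{EH}).

For $q \in U$ and $E=E(q)$, the tensor $\sigma(q)$ spans the line $\Lambda^2(E)^{\otimes 2}$, $\Lambda^2(E_1) \otimes \Lambda^2(E_2)$ or $\Lambda^4(E)$. Sending $E$ to this line is a closed embedding of $\Gamma$ into a projective space. So the blow-up is also the closure of $\{([q],E(q)) \mid q \in U\}$ in $\PPr(\WG) \times \Gamma$. This set is open and dense in the closed subvariety $\PPr(R)$.
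\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlarge}]
The assertion about the square case is Proposition \ref{universal}. Together with the Reduction Principle, it gives isomorphisms of $R$-schemes $\HHH \cong \widetilde{R}$ locally over $\Gamma$. On overlaps these agree over the complement of the zero section of $R$, which is dense in the variety $\widetilde{R}$. Hence they glue, and $\HHH \cong \widetilde{R} \cong \YYY_1$ over $\WG$ by Lemma \ref{blowup}.
\end{proof}

\begin{remark}
The single equation $f_p$ reflects a special feature of the three groups. The two isotropic lines of $O_2$ form a hypersurface in $\PPr^1$, the flags of $GL_2$ a hypersurface in $\PPr(V^*) \times \PPr(V)$, and the isotropic flags of $Sp_4$ a hypersurface in the variety of flags of type $(1,2)$ in $k^4$. Smoothness does not extend to the next groups: for $GL_3$ and $O_3$, Lehn and Terpereau showed that $\HHH$ is reducible (\cite{LT}).
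\end{remark}

\end{document}
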